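# Sharp asymptotics for Wilcoxon change-point estimators under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betken found the limit law of the Wilcoxon change-point estimator for Gaussian-subordinated noise of Hermite rank one, when the jump shrinks slowly enough. We treat every Hermite rank and every memory parameter $D\in(0,1)$. We prove a necessary and sufficient condition on the jump for consistency and, whenever it holds, find the exact rate and the limit law. The previously known condition and rate can both be improved by powers, and new limits appear in which a Hermite process is multiplied by an independent Hermite variable. We also find the limit law for a fixed jump, and the exact rate and limit law of the self-normalized estimator.

## 1. Setting and known results

Let $(\xi_i)_{i\in\mathbb Z}$ be a stationary standard Gaussian sequence with covariance $\rho(k)\sim k^{-D}L(k)$, where $0<D<1$ and $L>0$ is slowly varying. Let $Y_i=G(\xi_i)$, with $G$ measurable, have a continuous distribution function $F$. We observe
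$$X_i=Y_i+h_n1\{i>k_0\},\qquad 1\le i\le n,\qquad k_0=\lfloor n\tau\rfloor,\quad 0<\tau<1.$$
The Wilcoxon estimator $\hat k$ is the smallest maximizer of $|W_k|$ over $1\le k<n$, where
$$W_k=\sum_{i=1}^k\sum_{j=k+1}^n\Big(1\{X_i\le X_j\}-\tfrac12\Big).$$
We take $h_n>0$, since a negative jump is handled by replacing $G$ with $-G$.

Let $e_0,e_1,\dots$ be the orthonormal Hermite polynomials and let $\xi$ be standard normal. The *rank* of a centered function $g$ is the least $p$ with $E[g(\xi)e_p(\xi)]\ne0$. It is $\infty$ if $g=0$. Put
$$j_l(y)=E[1\{G(\xi)\le y\}e_l(\xi)],\qquad r=\min\{l\ge1:j_l\not\equiv0\},\qquad v_p(m)^2=\frac1m\sum_{|k|<m}|\rho(k)|^p.$$
The sequence $v_p$ is regularly varying with index $-\min(pD,1)/2$.

The best results I know for this problem are those of Betken [4], who assumes $rD<1$.

* If $F$ has a bounded density, $h_n\to0$ and $h_n/v_r(n)\to\infty$, then $\hat k-k_0=O_P(m_n')$, where $v_r(m_n')\asymp h_n$.
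* If moreover $r=1$, the rescaled error converges to the argmax of a fractional Brownian motion, multiplied by $\int j_1\,dF$, plus a triangular drift. This is the main theorem of [4]. Its limit is identically zero when $\int j_1\,dF=0$.
* For a fixed jump, $\hat k-k_0=O_P(1)$.
* The self-normalized estimator is consistent.

Horváth and Kokoszka [14] obtained the analogous limit for the CUSUM estimator with Gaussian data. Ben Hariz, Wylie and Zhang [3] proved $O_P(1)$ bounds for nonparametric estimators of a fixed change. Gerstenberger [12] proved $\hat k-k_0=O_P(h_n^{-2})$ under short memory. The papers [5, 8, 9] study test statistics rather than the location estimator. For self-normalized estimators under weak dependence, upper bounds are given in [19]. Shao and Zhang [17] noted that the limit law of such an estimator seems difficult to obtain.

## 2. New results

### Shrinking jumps

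The answer depends on the bivariate Hermite coefficients of the Wilcoxon kernel, and not on $r$ alone. Such expansions were used under the null hypothesis in [9]. Define
$$g_l(x)=\tfrac12E\big[\operatorname{sgn}(G(\xi)-G(x))\,e_l(\xi)\big],\qquad a_{pl}=E[g_l(\xi)e_p(\xi)]=-a_{lp}.$$
Thus $g_0=\frac12-F\circ G$ and $g_l=-j_l\circ G$ for $l\ge1$. All these functions are bounded.

Let $q<\infty$ be the rank of $g_0$. Since $a_{l0}=\int j_l\,dF$ for $l\ge1$, we have $q\ge r$, with equality exactly when $\int j_r\,dF\neq0$. For $l<q$ the function $g_l$ is centered. Let $q_l$ be its rank, so that $q_0=q$. Set
$$\mathcal A=\{0\}\cup\{1\le l<q:\ (l+q_l)D\le1\},$$
$$s_l(n)=\Big\|\frac1n\sum_{i=1}^ne_l(\xi_i)\Big\|_2,\qquad \sigma_l(m)=\Big\|\frac1m\sum_{i=1}^mg_l(\xi_i)\Big\|_2,$$
$$\nu_n(m)=\max_{l\in\mathcal A}s_l(n)\sigma_l(m),\qquad \theta_n=\nu_n(n).$$
Note that $s_0=1$.

For $pD<1$, let $Z_p$ be the two-sided Hermite process
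$$Z_p(t)=\gamma_p\,I_p\Big(\int_0^t\prod_{i=1}^p(s-y_i)_+^{-(1+D)/2}\,ds\Big).$$
All the Wiener–Itô integrals $I_p$ use the same white noise, and $\gamma_p>0$ is chosen so that $EZ_p(1)^2=1$. Here $Z_1$ is fractional Brownian motion and $Z_2$ is the Rosenblatt process.

For $l\in\mathcal A$ with $q_lD<1$, put $V_l=\operatorname{sgn}(a_{q_l,l})Z_{q_l}$. The only remaining case is $l=0$ with $qD\ge1$. In that case $V_0$ is an independent two-sided standard Brownian motion. The $V_l$ are continuous, have jointly stationary increments, and are jointly self-similar with indices $H_l=1-\min(q_lD,1)/2$.

Finally, let $\zeta_0=1$, and let $(\zeta_l)_{1\le l<1/D}$ be a copy of $(Z_l(1))_{1\le l<1/D}$ that is independent of all the $V_l$.

**Theorem 1.** *Suppose that $F$ has a density $f$ with $\kappa=\int f^2<\infty$, and that $h_n\to0$.*

*(a) $\hat k/n\to\tau$ in probability if and only if $h_n/\theta_n\to\infty$.*

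*(b) Suppose $h_n/\theta_n\to\infty$, and let $m_n=\max\{m:\nu_n(m)\ge h_n\}$. Along any subsequence on which $s_l(n)\sigma_l(m_n)/h_n\to\lambda_l$ for all $l\in\mathcal A$,*
$$\frac{\hat k-k_0}{m_n}\ \Rightarrow\ \operatorname*{argmax}_{t\in\mathbb R}\,\{V(t)-b(t)\},$$
*where*
$$V=\sum_{l\in\mathcal A}\lambda_l\zeta_lV_l,\qquad b(t)=\begin{cases}\kappa\tau t,&t\ge0,\\ \kappa(1-\tau)|t|,&t<0.\end{cases}$$
*The maximizer is almost surely unique and nonzero. Every subsequence has a further subsequence of this kind, with $\max_l\lambda_l=1$. Hence $m_n$ is the exact order of $|\hat k-k_0|$.*

**The regime of [4].** Suppose $rD<1$ and $h_n/v_r(n)\to\infty$. Every nonzero $l\in\mathcal A$ satisfies $l\ge r$, so $s_l(n)=o(h_n)$. Therefore, along the whole sequence,
$$\sigma_0(m_n)\sim h_n,\qquad (\hat k-k_0)/m_n\Rightarrow\operatorname{argmax}(V_0-b).$$
For $q=r=1$ this is Betken's theorem, up to a constant in the scaling and under a weaker assumption on $f$. For $q=r\geq2$ it supplies the missing limit law. For $q>r$, the rate in [4] is not sharp.

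In [4] the noise is written $\operatorname{sign}(t)B_H(t)$. If $B_H$ is the usual two-sided fractional Brownian motion, the sign should be omitted. It has no effect on the law on either half-line, but it reverses the correlation between them.

**Power laws.** Suppose $\rho(k)\sim ck^{-D}$, $qD\ne1$ and $h_n=n^{-\eta}$. Put
$$\gamma=\max_{l\in\mathcal A}\frac{2\eta-lD}{\min(q_lD,1)}.\tag{1}$$
Then $\hat k/n$ is consistent exactly when $\gamma<1$, and in that case $m_n\asymp n^\gamma$. The limit law changes when the maximizing $l$ changes. Section 7 shows that both $q>r$ and such transitions occur, even with $r=1$.

### Fixed jumps

Put $K_h(x)=\tau F(x)+(1-\tau)F(x-h)$ and $\Delta(h)=EF(Y_0+h)-\frac12$. Then $\Delta(h)>0$ for $h>0$.

**Theorem 2.** *Let $h_n=h>0$. Define $\Gamma$ on $\mathbb Z$ by $\Gamma(0)=0$ and*
$$\Gamma(k)-\Gamma(k-1)=\tfrac12-K_h(Y_k+h1\{k>0\}).$$
*Then $\Gamma$ has an almost surely unique maximizer, and $\hat k-k_0\Rightarrow\operatorname{argmax}\Gamma$.*

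### The self-normalized estimator

Put $\Lambda_k(j)=\min\{j/k,(n-j)/(n-k)\}$ and $\|x\|_n^2=n^{-1}\sum_{j=1}^nx_j^2$. By identity (2) below, the self-normalized statistic of [4] satisfies
$$|SW_k|=|W_k|\big/\|W-W_k\Lambda_k\|_n.$$
Let $\hat k_{SW}$ be its smallest maximizer over $\lfloor n\tau_1\rfloor\le k\le \lfloor n\tau_2\rfloor$, where $0<\tau_1<\tau<\tau_2<1$.

**Theorem 3.** *Suppose $rD<1$, $h_n\to h\in[0,\infty)$ and $\Delta(h_n)/s_r(n)\to\infty$. Suppose that*
$$c_1=-E[K_h(Y_0)e_r(\xi_0)],\qquad c_2=-E[K_h(Y_0+h)e_r(\xi_0)]$$
*are not both zero, as is the case when $G$ is monotone. Define*
$$\beta(t)=\begin{cases}c_1\big(Z_r(t)-\frac t\tau Z_r(\tau)\big),&0\le t\le\tau,\\[2pt] c_2\big(Z_r(t)-Z_r(\tau)-\frac{t-\tau}{1-\tau}(Z_r(1)-Z_r(\tau))\big),&\tau\le t\le1,\end{cases}$$
$$\alpha_1=-\frac3{\tau^2}\int_0^\tau t\beta(t)\,dt,\qquad \alpha_2=-\frac3{(1-\tau)^2}\int_\tau^1(1-t)\beta(t)\,dt.$$
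*Then, with $M_n=ns_r(n)/\Delta(h_n)$,*
$$\frac{\hat k_{SW}-k_0}{M_n}\ \Rightarrow\ \begin{cases}\alpha_1,&\text{if }\sqrt\tau\,\alpha_1>\max(0,\sqrt{1-\tau}\,\alpha_2),\\ -\alpha_2,&\text{if }\sqrt{1-\tau}\,\alpha_2>\max(0,\sqrt\tau\,\alpha_1),\\ 0,&\text{otherwise.}\end{cases}$$
*The limit is nonzero with positive probability.*

For a fixed jump, the error of $\hat k_{SW}$ is therefore of order $n^{1-rD/2}L(n)^{r/2}$, whereas that of $\hat k$ is bounded in probability.

## 3. Preliminaries

Throughout, $O_P$ and $o_P$ terms are uniform in the displayed arguments $k$ and $y$. We write $p_*=\lfloor1/D\rfloor$ and $\|g\|_s=\|g(\xi)\|_s$.

Since $\rho\to0$, the sequence $(\xi_i)$ is ergodic and its spectral measure has no atoms. Its finite-dimensional laws are thus nondegenerate, and so equivalent to product measures. In particular, there are almost surely no ties. If $\widehat K$ is the empirical distribution function of $X_1,\dots,X_n$, then
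$$W_0=W_n=0,\qquad W_k-W_{k-1}=\tfrac{n+1}2-n\widehat K(X_k).\tag{2}$$

We use the following published results.

**(F1)** Let $\eta_1,\dots,\eta_n$ be jointly Gaussian and standard, with pairwise correlations at most $1/4$ in absolute value. Let $Q\ge\max_i\sum_{i'\ne i}|E\eta_i\eta_{i'}|^p$. If $2\le d\le4$ and $a$ of the functions $f_1,\dots,f_d$ are centered with rank at least $p$, then
$$\sum_{i_1,\dots,i_d\text{ distinct}}\big|Ef_1(\eta_{i_1})\cdots f_d(\eta_{i_d})\big|\le C_p\,n^{d-a/2}Q^{a/2}\prod_i\|f_i\|_2.$$
This is [2, Lemma 1], which extends an inequality of Taqqu.

**(F2)** The variance-normalized partial sum processes of $e_p(\xi_i)$, $pD<1$, converge jointly in finite-dimensional distributions to the $Z_p$. This is due to Dobrushin–Major and Taqqu; see [1] for the joint form. For $pD\ge1$ the limit is Brownian motion [6, Theorems 1 and 1′].

**(F3)** A vector of multiple Wiener–Itô integrals of fixed orders with convergent covariances is asymptotically Gaussian if each component is [15].

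We also use Gaussian hypercontractivity, and the fact that a nonconstant element of a finite sum of Wiener chaoses has no atoms.

Define $S_g$ on $\mathbb Z$ by $S_g(0)=0$ and $S_g(k)-S_g(k-1)=g(\xi_{k_0+k})$. Its law does not depend on $n$.

**Lemma 1.** *If $g\in L^2$ is centered with finite rank $p$, then $\|S_g(m)\|_2\sim c_g\,mv_p(m)$ with $c_g>0$.*

*Proof.* Write $g=\sum_{j\ge p}b_je_j$. Then
$$m^{-1}ES_g(m)^2=\sum_{j\ge p}b_j^2\sum_{|k|<m}(1-|k|/m)\rho(k)^j.$$
If $\sum|\rho|^p=\infty$, the terms with $j>p$ are negligible, and Karamata's theorem gives the claim. Otherwise the expression tends to $\sum_jb_j^2\sum_k\rho(k)^j$. Each inner sum is nonnegative, so it suffices to show $\sum_k\rho(k)^p>0$.

Consider $\rho_N(k)=N^{-2}\sum_{|i|<N}(N-|i|)\rho(k+i)$ for $k\ge0$. Only finitely many values of $\rho$ are nonpositive. They enter only when $k\le N+O(1)$, and then contribute $O(1/N)$. For those $k$, the indices $N/4\le i\le N/2$ contribute at least $c\rho(N)\gg1/N$. So $\rho_N>0$ everywhere if $N$ is large.

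Let $\mu$ be the spectral measure of $\rho$. That of $\rho_N$ is $\mu_N=|N^{-1}\sum_{j<N}e^{\mathrm ij\omega}|^2\mu\le\mu$. Hence $\mu_N^{*p}\le\mu^{*p}$. Both convolution powers have continuous densities, and comparing them at $0$ gives $\sum\rho^p\ge\sum\rho_N^p>0$. ∎

In particular, for $l\in\mathcal A$ the sequence $\sigma_l$ is regularly varying with negative index, and
$$\nu_n(m)\ge\sigma_0(m)\ge cv_q(m)\ge cm^{-1/2}.\tag{3}$$

**Lemma 2.** *Let $g\in L^6$ be centered with rank at least $p$, and let $Q_m=\sum_{|k|<m}|\rho(k)|^p$. With $C$ depending only on $p$ and $\rho$,*
$$ES_g(m)^4\le CQ_m^2\big(m\|g\|_6^3\|g\|_2+m^2\|g\|_3^4+m^2\|g\|_4^2\|g\|_2^2\big),\tag{4}$$
$$\Big\|\sup_{k\in\mathbb Z}\frac{|S_g(k)|}{|k|\vee m}\Big\|_4\le C\|g\|_6\,v_p(m).\tag{5}$$

*Proof.* Split the indices into a fixed number of residue classes, so that correlations within each class are at most $1/4$ in absolute value. By Minkowski's inequality it suffices to treat one class. Expand the fourth power according to the multiplicities of the indices. Up to constants, the contributions are bounded as follows.

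| Multiplicities | Bound | Reason |
|---|---|---|
| $4$ | $m\Vert g\Vert_6^3\Vert g\Vert_2$ | Cauchy–Schwarz |
| $3,1$ | $mQ_m\Vert g\Vert_6^3\Vert g\Vert_2$ | Hermite expansion of the covariance |
| $2,2$ | $m^2\Vert g^2\Vert_{3/2}^2=m^2\Vert g\Vert_3^4$ | hypercontractivity |
| $2,1,1$ | $m^2Q_m\Vert g\Vert_4^2\Vert g\Vert_2^2$ | (F1) |
| $1,1,1,1$ | $m^2Q_m^2\Vert g\Vert_2^4$ | (F1) |

Since $Q_m\ge1$, this proves (4). It follows that $\|S_g(m)\|_4\le C\|g\|_6(mQ_m)^{1/2}$. Decomposing into dyadic blocks, and using that $Q_m$ is nondecreasing, we get
$$\Big\|\max_{|k|\le2^J}|S_g(k)|\Big\|_4\le C\|g\|_6\sum_{j=0}^J2^{j/4}(2^{J-j}Q_{2^J})^{1/2}\le C\|g\|_6\,2^Jv_p(2^J).$$
Regular variation gives $\sum_{2^J\ge m}v_p(2^J)\le Cv_p(m)$, and (5) follows. ∎

For an integer interval $I$, let $F_I$ be the empirical distribution function of $(Y_i)_{i\in I}$, and let $\bar e_{l,I}=|I|^{-1}\sum_{i\in I}e_l(\xi_i)$. Write $\bar e_l=\bar e_{l,[1,n]}$.

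The next lemma is a reduction principle in the spirit of [10, 13], proved by the fourth-moment method of [7]. The remainder has no logarithmic factor, which we need for the exact threshold.

**Lemma 3.** $\ F_I(y)=F(y)+\sum_{l=1}^{p_*}\bar e_{l,I}\,j_l(y)+O_P(|I|^{-1/2})$.

*Proof.* By stationarity take $I=[1,n]$, and call the remainder $R(y)$. Let $A$ be an interval of $F$-mass $a$. The increment of $nR$ over $A$ is $\sum_{i\le n}g(\xi_i)$, where
$$g=1_A\circ G-\sum_{l=0}^{p_*}E[1_A(G(\xi))e_l(\xi)]\,e_l.$$
Hölder's inequality gives $\|g\|_s\le C_sa^{1/s}$ for $1<s<\infty$. The rank of $g$ exceeds $p_*$, and $\sum|\rho|^{p_*+1}<\infty$. By (4), the increment has fourth moment at most $C(na+n^2a^{4/3})$.

Take nested partitions of the line into $2^j$ intervals of mass $2^{-j}$, for $j\le J=\lceil\log_2n\rceil$. The maximum of $|nR|$ over the finest grid has $L^4$ norm at most
$$C\sum_{j\le J}(n+n^22^{-j/3})^{1/4}\le Cn^{1/2}.$$
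Between neighboring grid points, $F_I$ is monotone, $F$ varies by at most $1/n$, and each $j_l$ varies by at most $n^{-1/2}$, by Cauchy–Schwarz. Since $\bar e_l=O_P(1)$, the bound extends to all $y$. ∎

## 4. The limit process

**Lemma 4.** *If $m\to\infty$ and $m/n\to0$, then, locally uniformly in $t$,*
$$\Big(\frac{S_{g_l}(\lfloor mt\rfloor)}{m\sigma_l(m)},\ \frac{\bar e_l}{s_l(n)}\Big)_{l\in\mathcal A}\Rightarrow(V_l(t),\zeta_l)_{l\in\mathcal A}.$$

*Proof.* By (4) and Lemma 1, a normalized increment over $k\le Mm$ steps has fourth moment at most $C_M(k/m)^2$. This gives tightness, with continuous limits.

For the finite-dimensional laws, the variance formula in Lemma 1 lets us truncate each $g_l$ to finitely many Hermite terms, with arbitrarily small $L^2$ error. Only the leading term matters if $\sum|\rho|^{q_l}=\infty$. In view of (F2), it remains to prove the asserted independence.

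We first show that, for $pD<1$, a normalized sum of $e_p(\xi_i)$ over $N$ consecutive indices is close in $L^2$ to a polynomial in finitely many standardized block sums of the $\xi_i$. Split the indices into $B$ nearly equal blocks, and let $\tilde\xi_i$ be the average over the block containing $i$. Put
$$\chi_N(s,t)=\rho(\lceil Ns\rceil-\lceil Nt\rceil)/\rho(N).$$
Let $\chi_N'$ and $\chi_N''$ be its block averages in one variable and in both. Wick powers satisfy $E[{:}x^p{:}\,{:}y^p{:}]=p!\,\mathrm{Cov}(x,y)^p$, so
$$\frac{E\big(\sum_i({:}\xi_i^p{:}-{:}\tilde\xi_i^p{:})\big)^2}{p!\,N^2\rho(N)^p}=\iint_{[0,1]^2}\big(\chi_N^p-2(\chi_N')^p+(\chi_N'')^p\big).$$
Now $\chi_N\to|s-t|^{-D}$ almost everywhere, and the $L^p$ norms converge by Karamata's theorem. So the convergence holds in $L^p$. The right side therefore tends to $0$ as $N\to\infty$ and then $B\to\infty$. This gives the approximation. For fixed $B$, the coefficients of the polynomial converge as $N\to\infty$.

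Apply this to the increments at scale $m$ and to the sums over $[1,n]$. Consider two averages of the $\xi_i$, over subintervals of $[1,n]$ with lengths of order $m$ and $n$. Their covariance is $O(v_1(n)^2)$, so their correlation is $O(v_1(n)/v_1(m))\to0$. The two Gaussian families of block sums are thus asymptotically independent, and so are polynomials in them.

If $qD\ge1$, the retained Hermite terms of $g_0$ have order at least $2$, and their sums are asymptotically Gaussian. They are orthogonal to all block sums of the $\xi_i$. By (F3) they converge jointly with these, and independently of them. Letting $B\to\infty$ and removing the truncation finishes the proof. ∎

**Lemma 5.** *The vector $(\zeta_1,\dots,\zeta_d)$ has a density whenever $dD<1$.*

*Proof.* Let $\phi_1,\dots,\phi_d$ be translates of one nonzero, nonnegative smooth function, with disjoint supports in $(0,1)$. Multiples of their fractional derivatives of order $(1-D)/2$ give linearly independent $u_i\in L^2(\mathbb R)$ with
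$$\int(s-y)_+^{-(1+D)/2}u_i(y)\,dy=\phi_i(s).$$
Condition on the part of the white noise orthogonal to the $u_i$. The remaining part is $\sum x_iu_i$, with $x$ a nondegenerate Gaussian vector. Then $Z_p(1)$ is a polynomial in $x$ with leading homogeneous part
$$\gamma_p\int_0^1\Big(\sum_ix_i\phi_i\Big)^p=\gamma_p\Big(\int\phi_1^p\Big)\sum_ix_i^p.$$
The Jacobian determinant of $x\mapsto(Z_p(1))_{p\le d}$ has a nonzero multiple of the Vandermonde determinant as its leading part. It is therefore nonzero almost everywhere, so the conditional law is absolutely continuous. ∎

The Gaussian uniqueness criterion used in [4] does not apply to $V$. We perturb the drift instead; compare Pimentel [16].

**Lemma 6.** *If $\lambda\ne0$, then $V-b$ almost surely has a unique maximizer, and it is nonzero.*

*Proof.* We have $E\sup_{|t|\le1}|V_l(t)|<\infty$ and $H_l<1$. Self-similarity and Borel–Cantelli give $V_l(t)=o(|t|)$ almost surely as $|t|\to\infty$. So all the maxima below are attained.

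*Step 1: uniqueness on a half-line.* For $x\in\mathbb R^{\mathcal A}$ and $c>0$, let $\pi(x,c)$ be the probability that $\sum x_lV_l(t)-ct$ has more than one maximizer on $[0,\infty)$.

Fix a path. If $c<c'$, every maximizer for $c'$ is at most every maximizer for $c$. The intervals spanned by the maximizers thus have disjoint interiors, so uniqueness fails for only countably many $c$. By Fubini, for each $x$ we have $\pi(x,c)=0$ for almost every $c$.

Let $\mathcal E$ be the affine space $\{x:x_0=\lambda_0,\ x_l=0\text{ whenever }\lambda_l=0\}$. Give it Lebesgue measure, or unit mass if it is a point. By Fubini again, there is a $c$ with $\pi(\cdot,c)=0$ almost everywhere on $\mathcal E$. Self-similarity gives, for $T>0$,
$$\pi(x,c)=\pi\big((T^{H_l-H_0}x_l)_l,\ T^{1-H_0}c\big).$$
This change of $x$ preserves $\mathcal E$ and its null sets. So $\pi(\cdot,c)=0$ almost everywhere on $\mathcal E$ for every $c>0$.

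By Lemma 5, $(\lambda_l\zeta_l)_l$ has a density on $\mathcal E$, and it is independent of the $V_l$. Hence $V-b$ has a unique maximizer on $[0,\infty)$. The same argument applies on $(-\infty,0]$.

*Step 2: no tie between the half-lines.* Call $u$ *bad* if $V(t)-b(t-u)$ has global maximizers $t_1<u<t_2$. Choose rationals $a,a'$ with $t_1<a<u<a'<t_2$. Equality of the two maxima gives
$$\kappa u=\sup_{t\le a}\{V(t)+\kappa(1-\tau)t\}-\sup_{t\ge a'}\{V(t)-\kappa\tau t\}.$$
So each path has only countably many bad points. Since $V$ has stationary increments, $P(u\text{ is bad})$ does not depend on $u$. By Fubini it is zero.

*Step 3: the maximizer is nonzero.* The random set
$$\mathcal S=\{u:V(u+t)-V(u)\le\kappa|t|\text{ for all }t\}$$
is stationary, and it contains $0$ if $0$ is the maximizer. By continuity of translation in $L^1$,
$$P(0\in\mathcal S,\ t\notin\mathcal S)=E\int_0^11\{u\in\mathcal S,\ u+t\notin\mathcal S\}\,du\to0\qquad(t\downarrow0).$$
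Also $P(0,t\in\mathcal S)\le P(|V(t)|\le\kappa t)\to0$. Indeed, with $H=\min\{H_l:\lambda_l\ne0\}<1$, the variable $t^{-H}V(t)$ converges in law to a nonconstant element of a finite sum of chaoses, which has no atom at $0$. Thus $P(0\in\mathcal S)=0$. ∎

## 5. Proof of Theorem 1

As in [4, 12], write $W_k=U_k+N_k$. Here $U_k$ is the Wilcoxon statistic of $Y_1,\dots,Y_n$, and, with $h=h_n$,
$$N_k=\sum_{i\le k\wedge k_0}\ \sum_{k\vee k_0<j\le n}1\{Y_j<Y_i\le Y_j+h\}.$$
Below, $-k_0\le k\le n-k_0$, and $m\le n$ is any integer sequence tending to infinity.

### The noise

We claim that
$$\frac{U_{k_0+k}-U_{k_0}}n=\sum_{l\in\mathcal A}\bar e_l\,S_{g_l}(k)+(|k|\vee m)\big(O_P(\theta_n)+o_P(m^{-1/2})\big).\tag{6}$$
By (2) and Lemma 3, uniformly in $i$,
$$\frac{U_i-U_{i-1}}n=\sum_{l=0}^{p_*}\bar e_l\,g_l(\xi_i)+O_P(n^{-1/2}).$$
For $l\ge q$ we have $\bar e_l=O_P(v_q(n))$. By (3), these terms and the remainder are $O_P(\theta_n)$.

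Now let $1\le l<q$, $l\notin\mathcal A$ and $g_l\ne0$. Then $\min(lD,1)+\min(q_lD,1)>1$. Since $mv_p(m)^2$ is nondecreasing,
$$v_l(n)v_{q_l}(m)\le m^{-1/2}\,n^{1/2}v_l(n)v_{q_l}(n)=o(m^{-1/2}).$$
By (5), $\bar e_lS_{g_l}(k)=(|k|\vee m)\,o_P(m^{-1/2})$. This proves (6).

Taking $m=n$, and using (5) and $U_0=0$, gives
$$\max_k|U_k|=O_P(n^2\theta_n).\tag{7}$$
If instead $m=o(n)$, regular variation gives $\theta_n=o(\nu_n(m))$. By (3), the error in (6) is then $(|k|\vee m)\,o_P(\nu_n(m))$. If also $s_l(n)\sigma_l(m)/\nu_n(m)\to\lambda_l$ for $l\in\mathcal A$, Lemma 4 yields, locally uniformly,
$$\frac{U_{k_0+\lfloor mt\rfloor}-U_{k_0}}{nm\,\nu_n(m)}\Rightarrow V(t).\tag{8}$$

### The drift

We claim that, whenever $h\to0$ and $h\sqrt n\to\infty$,
$$\frac{N_{k_0}-N_{k_0+k}}{nh}=b(k)+(|k|\vee m)\,o_P(1).\tag{9}$$
Here $h$ may be much smaller than the uniform error of the empirical distribution function.

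Let $\delta_h(y)=F(y+h)-F(y)$. Truncating $|e_l|$ at $n^{D/4}$, and using that $e_l(\xi)$ has all moments, gives
$$|j_l(y+h)-j_l(y)|\le n^{D/4}\delta_h(y)+O(n^{-1}).$$
For $I=[1,k_0]$ and $l\ge1$, we have $n^{D/4}\bar e_{l,I}=O_P(n^{D/4}v_1(n))=o_P(1)$. Lemma 3 therefore gives
$$F_I(y+h)-F_I(y)=(1+o_P(1))\,\delta_h(y)+o_P(h).\tag{10}$$
For $k>0$,
$$N_{k_0}-N_{k_0+k}=k_0\sum_{i=1}^k\big(F_I(Y_{k_0+i}+h)-F_I(Y_{k_0+i})\big).$$
Since $f\in L^2$, we have $\delta_h/h\to f$ in $L^2(dy)$, and hence in $L^1(dF)$. The maximal ergodic inequality gives
$$\sup_{k\ge1}\frac1k\sum_{i=1}^k|\delta_h/h-f|(Y_{k_0+i})=o_P(1).$$
As $Ef(Y_0)=\kappa$, the ergodic theorem gives $\sum_{i=1}^kf(Y_{k_0+i})=\kappa k+(k\vee m)o_P(1)$. Together with (10), this proves (9) for $k>0$. For $k<0$, use $I=[k_0+1,n]$ and the intervals $[y-h,y)$ in the same way.

### Part (b), and sufficiency in (a)

Let $m=m_n$. Since $h_n\to0$, (3) gives $m\to\infty$. For each $\varepsilon>0$,
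$$\sup_{m'\ge\varepsilon n}\nu_n(m')\le C_\varepsilon\theta_n=o(h_n),$$
so $m=o(n)$. From $\nu_n(m)\ge h_n>\nu_n(m+1)$ and regular variation we get $\nu_n(m)\sim h_n$. This proves the statement about subsequences.

By (3), $h_n\sqrt n\to\infty$, so (9) applies. Taking $k=-k_0$ in (9) and using (7),
$$W_{k_0}=n^2h_n\big(\kappa\tau(1-\tau)+o_P(1)\big).$$
Since $N_k\ge0$, (7) also gives $\min_kW_k\ge-o_P(n^2h_n)$. With probability tending to one, $\hat k$ therefore maximizes $W_k$ itself.

Let $M\ge1$ be an integer. For $|k|\ge Mm$, (6) and (9) give
$$\frac{W_{k_0+k}-W_{k_0}}{nh_n|k|}\le-\kappa\min(\tau,1-\tau)+o_P(1)+\frac1{h_n}\sum_{l\in\mathcal A}|\bar e_l|\sup_{|k'|\ge Mm}\frac{|S_{g_l}(k')|}{|k'|}.$$
By Cauchy–Schwarz and (5), the last term has expectation at most $C\sum_ls_l(n)v_{q_l}(Mm)/h_n$. The upper limit of this bound is at most $CM^{-D/2}$. Hence $(\hat k-k_0)/m$ is tight. Since $m=o(n)$, this proves consistency.

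Finally, (8) and (9) give, locally uniformly,
$$\frac{W_{k_0+\lfloor mt\rfloor}-W_{k_0}}{nmh_n}\Rightarrow V(t)-b(t).$$
The argmax theorem [18, Theorem 3.2.2] states that tight maximizers converge in law when the processes converge locally uniformly to a continuous limit with a unique maximizer. With Lemma 6, this proves (b).

### Necessity in (a)

Suppose that $\hat k/n\to\tau$ in probability, but $h_n=O(\theta_n)$ along a subsequence. Choose a deterministic $m\to\infty$ with $m=o(n)$ and $(\hat k-k_0)/m\to0$ in probability. Put $\nu=\nu_n(m)$, and pass to a further subsequence on which (8) holds. Then $\max_l\lambda_l=1$.

Let $h'=\sqrt{\theta_n\nu}$. Then $h_n=o(h')$, $h'=o(\nu)$ and $h'\sqrt n\to\infty$. The difference $N_{k_0}-N_{k_0+k}$ is nonnegative and nondecreasing in the jump size. Applying (9) with $h'$ shows that it is $o_P(nm\nu)$ for $|k|\le m$. So (8) holds on $[-1,1]$ with $W$ in place of $U$. By continuity of $V$, it follows that $W_{\hat k}-W_{k_0}=o_P(nm\nu)$.

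Now $\hat k$ either maximizes or minimizes $W$, so
$$(W_{k_0+m}-W_{\hat k})(W_{k_0-m}-W_{\hat k})\ge0.$$
In the limit, $V(1)V(-1)\ge0$ almost surely. But the $\zeta_l$ are orthonormal and independent of the $V_l$, so
$$E[V(1)V(-1)]=\sum_l\lambda_l^2\,(1-2^{2H_l-1}).$$
This is negative unless $V$ is Brownian motion. In that case $P(V(1)V(-1)<0)=1/2$. Either way we have a contradiction. ∎

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

The Glivenko–Cantelli theorem for ergodic sequences gives $\sup|\widehat K-K_h|=o_P(1)$. By (2),
$$(W_{k_0+k}-W_{k_0})/n=\Gamma_n(k)+|k|\,o_P(1),\tag{11}$$
where $\Gamma_n$ has the law of $\Gamma$.

The increments of $\Gamma$ have mean $(1-\tau)\Delta(h)$ for $k\le0$, and $-\tau\Delta(h)$ for $k>0$. By the ergodic theorem, $\Gamma(k)/|k|$ has negative limits as $k\to\pm\infty$, and
$$W_k/n^2=\tau(1-\tau)\Delta(h)\Lambda_{k_0}(k)+o_P(1).$$
Thus $\hat k$ maximizes $W_k$ with probability tending to one, and (11) shows that $\hat k-k_0$ is tight.

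Each increment of $\Gamma$ is atomless, because both $F$ and $F(\cdot-h)$ are constant on each level set of $K_h$. For $k\ne k'$, the difference $\Gamma(k)-\Gamma(k')$ would therefore be atomless if the $\xi_i$ were independent. By equivalence of the finite-dimensional laws, it is atomless here too. So the maximizer of $\Gamma$ is unique. Tightness and (11) now give the convergence. ∎

### Proof of Theorem 3

Put $B_n=n^2s_r(n)$, $A_n=W_{k_0}/B_n$ and $\beta_n=(W-W_{k_0}\Lambda_{k_0})/B_n$. We first show that
$$\beta_n(\lfloor n\,\cdot\rfloor)\Rightarrow\beta\ \text{ uniformly on }[0,1],\qquad A_n=\tau(1-\tau)\frac n{M_n}(1+o_P(1)).\tag{12}$$

Let $I=[1,k_0]$ and $I'=[k_0+1,n]$. By (2) and Lemma 3,
$$\frac{W_k-W_{k-1}}n=\tfrac12-K_{h_n}(X_k)-\sum_{l=r}^{p_*}\big(\tau\bar e_{l,I}\,j_l(X_k)+(1-\tau)\bar e_{l,I'}\,j_l(X_k-h_n)\big)+O_P(n^{-1/2}).$$
Since $rD<1$, we have $n^{-1/2}=o(s_r(n))$. The averages $\bar e_{l,I}$ and $\bar e_{l,I'}$ are $O_P(s_r(n))$. By (5), replacing each $j_l$ term by its expectation changes the partial sums by $O_P(ns_r(n)v_1(n))=o_P(ns_r(n))$.

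On each of $I$ and $I'$, the term $\frac12-K_{h_n}(X_k)$ is a bounded function of $G(\xi_k)$. Its Hermite coefficients of orders $1,\dots,r-1$ vanish, because $j_l\equiv0$ means $E[e_l(\xi)\mid G(\xi)]=0$. Its $r$-th coefficient tends to $c_1$ on $I$ and to $c_2$ on $I'$. By (5), the higher orders contribute $O_P(nv_{r+1}(n))=o_P(ns_r(n))$ to the partial sums.

Increments that are constant on $I$ and on $I'$ cancel in $\beta_n$. So (F2), with tightness from (4), gives the first part of (12). On $I$, the mean of $\frac12-K_{h_n}(X_k)$ is $(1-\tau)\Delta(h_n)\gg s_r(n)$. This gives the second part.

Note that $M_n\to\infty$ and $M_n=o(n)$. The estimator $\hat k_{SW}$ minimizes
$$T_n(k)=\frac{|A_n|}{|SW_k|}=\Big|\frac{W_{k_0}}{W_k}\Big|\,\big\|\beta_n-\beta_n(k)\Lambda_k+A_n\Psi_k\big\|_n,\qquad \Psi_k=\Lambda_{k_0}-\Lambda_{k_0}(k)\Lambda_k.$$
The function $\Psi_k$ is a tent with its peak at $k_0$:

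* for $k>k_0$, it has support $[0,k]$ and height $\dfrac{n(k-k_0)}{k(n-k_0)}$;
* for $k<k_0$, it has support $[k,n]$ and height $\dfrac{n(k_0-k)}{k_0(n-k)}$.

Thus $\|\Psi_k\|_n\ge c|k-k_0|/n$. By (12), $\max_k|W_k|\le(1+o_P(1))W_{k_0}$, so
$$T_n(k)\ge(1-o_P(1))\big(c|k-k_0|/M_n-O_P(1)\big),\qquad T_n(k_0)=O_P(1).$$
Hence $(\hat k_{SW}-k_0)/M_n$ is tight.

Now take $k=k_0+\lfloor uM_n\rfloor$. Locally uniformly in $u$, we have $W_k/W_{k_0}\to1$ and $\beta_n(k)\to0$ in probability. Also $A_n\Psi_k(\lfloor nt\rfloor)$ converges in $L^2[0,1]$. Its limit is $u\frac t\tau1\{t<\tau\}$ for $u\ge0$, and $|u|\frac{1-t}{1-\tau}1\{t>\tau\}$ for $u<0$. Therefore, locally uniformly in $u$,
$$T_n(k)^2\Rightarrow\int_0^1\beta^2+\begin{cases}\frac\tau3\,(u^2-2u\alpha_1),&u\ge0,\\[2pt] \frac{1-\tau}3\,(u^2-2|u|\alpha_2),&u<0.\end{cases}$$

The minimizer of the limit is the variable stated in the theorem. It is unique unless $\sqrt\tau\,\alpha_1=\sqrt{1-\tau}\,\alpha_2$. The difference of these two quantities is the integral of $Z_r$ against a signed measure that is nonzero on $(0,1]$. It has positive variance, because $Z_r$ has the covariance of fractional Brownian motion. It lies in the $r$-th chaos, so it is almost surely nonzero. The argmax theorem now gives the convergence.

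At least one $\alpha_i$ is centered and not identically zero, and so is positive with positive probability. On that event the limit is almost surely nonzero. ∎

## 7. Two examples

Let $\rho(k)\sim ck^{-D}$, and let $F$ be any centered law with a bounded density. In both examples $G=F^{-1}\circ\psi$, where $\psi(\xi)$ is uniform on $[0,1]$. Both have $r=1$, so they satisfy the assumptions on the noise in the main theorem of [4].

### A faster rate and a Rosenblatt limit

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $x_0=\sqrt{\log2}$ and
$$\psi(x)=\Phi(x)-\Phi(x_0)+1\{x\le x_0\}.$$
The set $\{x>x_0\}$ is a sublevel set of $\psi$, so $r=1$. However,
$$E[\xi\psi(\xi)]=\frac1{2\sqrt\pi}-\varphi(x_0)=0,\qquad E[(\xi^2-1)\psi(\xi)]=-x_0\varphi(x_0)\ne0.$$
So $q=2$. Since $a_{11}=0$, we have $q_1\ge2$, and the term $l=1$ is negligible.

Let $D<1/2$. By Theorem 1, consistency holds exactly when $h_n\gg n^{-D}$, the exact rate is $h_n^{-1/D}$, and the limiting noise is a Rosenblatt process up to sign. By comparison, [4] requires $h_n\gg n^{-D/2}$, and gives the rate $h_n^{-2/D}$ with limit $0$.

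### A phase transition

Let $D<1/3$, $w=(1,-2,1,0)$ and $w'=(0,1,-2,1)$. Choose bounded functions $u_1,u_2$ with $E[u_i(\xi)e_p(\xi)]=1\{i=p\}$ for $0\le p\le p_*$. For small $\varepsilon>0$, the four functions $\frac14+\varepsilon(w_ku_1+w_k'u_2)$ are nonnegative and sum to one.

The Dvoretzky–Wald–Wolfowitz form of Lyapunov's theorem [11] replaces such functions by the indicators of a partition, while preserving their integrals against finitely many atomless finite signed measures. Apply it to the measures $e_p\varphi\,dx$, $0\le p\le p_*$. Then use it to bisect each of the four sets repeatedly, halving all these integrals each time.

The resulting binary digits define a function $\psi$ with $\psi(\xi)$ uniform. On the $k$-th quarter of $[0,1]$,
$$E[e_1(\xi)\mid\psi(\xi)]=4\varepsilon w_k,\qquad E[e_2(\xi)\mid\psi(\xi)]=4\varepsilon w_k',\qquad E[e_p(\xi)\mid\psi(\xi)]=0\quad(3\le p\le p_*).$$
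Thus $r=1$. Both $w$ and $w'$ are orthogonal to constant and linear sequences, so $q>p_*$. Also
$$a_{21}=\frac{\varepsilon^2}2\sum_{i,k}\operatorname{sgn}(k-i)\,w_i'w_k=-\varepsilon^2.$$
Hence $\mathcal A=\{0,1,2\}$, $q_1=2$ and $q_2=1$.

Let $h_n=n^{-\eta}$ and $\eta_*=D/(2-4D)$. Theorem 1 and (1) give the following.

| Jump exponent | Order of the error | Limiting noise $V$ |
|---|---|---|
| $0<\eta<\eta_*$ | $n^{2\eta}$ | Brownian motion |
| $\eta=\eta_*$ | $n^{2\eta}$ | a weighted sum of the two neighboring noises, taken independent |
| $\eta_*<\eta<3D/2$ | $n^{\eta/D-1/2}$ | Rosenblatt process times an independent standard normal |
| $\eta\ge3D/2$ | inconsistent | not applicable |
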